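# A short proof of uniqueness in the fractional Calderón problem with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Lin and Xiao proved that partial exterior data determine a bounded potential $q$ in $(-\nabla\cdot A\nabla)^s+q$. The difficult step is the antilocality of $(-\nabla\cdot A\nabla)^s$. The known proofs of that step use either a degenerate elliptic extension, or an exponential off-diagonal estimate followed by a moment problem. We give a one-page proof that uses neither. For every $0<s<1$, one explicit integral solves a *uniformly* elliptic equation with zero Cauchy data, and classical unique continuation applies to it directly.

## 1. Introduction

### 1.1. The theorem

All functions are real valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mathbb R^n)$. Fix $0<s<1$ and a smooth symmetric matrix function $A$ on $\mathbb R^n$ with
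$$\kappa^{-1}|\eta|^2\le A(x)\eta\cdot\eta\le\kappa|\eta|^2\qquad(x,\eta\in\mathbb R^n).$$
No bounds on the derivatives of $A$ are assumed. Let $L=-\nabla\cdot A\nabla$ be the nonnegative self-adjoint operator of the form $\int A\nabla u\cdot\nabla v$ on $H^1(\mathbb R^n)$. Functions of $L$ are defined by the spectral theorem. For $u\in L^2(\mathbb R^n)$, we write $L^su$ for the distribution $\varphi\mapsto(u,L^s\varphi)$.

Let $\Omega$ be a bounded open set and $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Let $V=\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. For $q\in L^\infty(\Omega)$ put
$$B_q(u,v)=(L^{s/2}u,L^{s/2}v)+\int_\Omega quv\,dx,\qquad u,v\in H^s(\mathbb R^n).$$
Assume that zero is not a Dirichlet eigenvalue:
$$\text{if } w\in V \text{ and } B_q(w,v)=0 \text{ for all } v\in V,\text{ then } w=0.\tag{1}$$
Then $w\mapsto B_q(w,\cdot)$ is an isomorphism $V\to V^*$. So for each $g\in C_c^\infty(\Omega_e)$ there is a unique $u\in g+V$ with $B_q(u,v)=0$ for all $v\in V$. The Dirichlet-to-Neumann map is given by
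$$\langle\Lambda_qg,h\rangle=B_q(u,h)=(u,L^sh),\qquad h\in C_c^\infty(\Omega_e),$$
that is, $\Lambda_qg=(L^su)|_{\Omega_e}$. These standard facts about the direct problem are proved in Section 4.

**Theorem 1** ([GLX, Theorem 1.1]). *Let $q_1,q_2\in L^\infty(\Omega)$ satisfy (1), and let $O_1,O_2\subset\Omega_e$ be nonempty open sets. If*
$$(\Lambda_{q_1}g)|_{O_2}=(\Lambda_{q_2}g)|_{O_2}\quad\text{for all } g\in C_c^\infty(O_1),$$
*then $q_1=q_2$ almost everywhere in $\Omega$.*

In [GLX] it is also assumed that $n\ge2$ and that $\Omega$ is a Lipschitz domain. We need neither assumption.

The substance of Theorem 1 is the following antilocality property, stated in [GLX, Theorem 1.2] for $u\in H^s(\mathbb R^n)$.

**Theorem 2.** *If $u\in L^2(\mathbb R^n)$ and $u=L^su=0$ in a nonempty open set $O$, then $u=0$.*

### 1.2. Previous proofs

For $A=I$, Theorem 1 is due to Ghosh, Salo and Uhlmann [GSU]. Antilocality in that case goes back to Riesz [Ri] and has elementary proofs based on the explicit kernel; see [BS] for a recent one. For variable coefficients and $s=1/2$, antilocality goes back to Masuda [M]. For smooth $A$ and general $s$, we know of two methods.

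**The extension method.** The proof in [GLX] uses the degenerate elliptic extension of Caffarelli–Silvestre and Stinga–Torrea [CS, ST]. It develops weighted regularity theory and shows by iteration that the extension vanishes to infinite order, following Rüland [Rü]. It concludes with a frequency function and a doubling inequality, following Yu [Y]. An extension proof for $C^2$ coefficients is given in [KPPV].

**The moment method.** This is the simpler of the two. It was developed by Ghosh and Uhlmann [GU] and by Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU]; see [FKU, §2] for a recent account. As a proof of Theorem 2, it has four stages.

1. Show that $e^{-tL}u$ is locally bounded by $Ce^{-c/t}$ in $O$, using Gaussian bounds or finite speed of propagation.
2. Apply every power $L^k$ to the hypothesis and integrate by parts $k$ times. This gives infinitely many vanishing moments.
3. Use stage 1, analytic continuation and Fourier uniqueness to solve the moment problem. This gives $e^{-tL}u=0$ in $O$.
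4. Pass from $O$ to the whole space by unique continuation for a local equation.

Lin and Liu [LL] recently gave a resolvent version, which yields Theorems 1 and 2 also for sums of powers. They obtain $(L+\lambda)^{-1}u=0$ in $O$ for all $\lambda>0$, again from an exponential off-diagonal estimate and a moment problem.

### 1.3. What is new

The contribution of this paper is the proof of Theorem 2. It rests on one observation. If $u=0$ in $O$, then
$$W(y)=\int_0^\infty(1-\cos y\xi)\,\xi^{2s-1}(L+\xi^2)^{-1}u\,d\xi$$
satisfies, with a constant $c_s>0$,
$$(L-\partial_y^2)W=c_sL^su\ \text{ in } O\times(0,\infty),\qquad W=\partial_yW=0\ \text{ on } O\times\{0\}.$$
The operator $L-\partial_y^2$ is uniformly elliptic and does not depend on $s$.

This observation replaces stages 1–3 by a second use of the classical theorem already needed for stage 4. The only operator estimate in the proof is $\|(L+\xi^2)^{-1}\|\le\xi^{-2}$. The hypothesis $L^su=0$ is used once and is never differentiated.

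| Ingredient | [GLX] | Moment method | Here |
|---|---|---|---|
| Degenerate elliptic theory | yes | no | no |
| Heat kernel or other off-diagonal bounds | yes | yes | no |
| Iteration to all orders | yes | yes | no |
| Determinacy of a moment problem | no | yes | no |
| Classical unique continuation | yes | yes | yes |

Several ideas are borrowed. The resolvent formula for $L^s$ is Balakrishnan's [B], and the intermediate conclusion (7) below appears in [LL]. The definition of $W$ is modelled on the device of turning a sum of eigenfunctions into a solution of an elliptic equation in one more variable [LR, JL]. Here the functions $(L+\xi^2)^{-1}u$ are eigenfunctions of $L$ *inside $O$*, with eigenvalue $-\xi^2$. The deduction of Theorem 1 from Theorem 2 condenses arguments from [GSU, GRSU].

Besides textbook functional and Fourier analysis, we use one result.

> **(UC)** (Aronszajn [A].) Let $G\subset\mathbb R^n_x\times\mathbb R_y$ be open and connected. Let $F\in L^2_{\rm loc}(G)$ solve $\partial_y^2F+\nabla_x\cdot(A\nabla_xF)=0$ in the sense of distributions. If $F$ vanishes in a nonempty open subset of $G$, then $F=0$ in $G$.

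Such an $F$ is smooth by interior elliptic regularity, so this is the usual weak unique continuation theorem for smooth coefficients. It involves no fractional or degenerate operator. It is also used in [GLX, §5.2], after the degenerate theory has been developed.

## 2. Proof of Theorem 2

We use two scalar integrals, valid for $\lambda\ge0$ and $y\ge0$:
$$\int_0^\infty\frac{\lambda}{\lambda+\xi^2}\,\xi^{2s-1}\,d\xi=c_s\lambda^s,\qquad 0<c_s<\infty,\tag{2}$$
$$\int_0^\infty\frac{1-\cos y\xi}{\lambda+\xi^2}\,d\xi=\frac\pi2\int_0^ye^{-t\sqrt\lambda}\,dt.\tag{3}$$
The first follows by scaling. The second follows from $\int_0^\infty\frac{\cos y\xi}{\lambda+\xi^2}d\xi=\frac{\pi}{2\sqrt\lambda}e^{-y\sqrt\lambda}$, and by monotone convergence when $\lambda=0$.

Let $E_\lambda$ be the spectral resolution of $L$. For $\varphi\in C_c^\infty(\mathbb R^n)$ we have $\int(1+\lambda)\,|d(E_\lambda u,\varphi)|\le\|u\|\,\|(1+L)\varphi\|$. So Fubini's theorem applies when (2) or (3) is integrated against $d(E_\lambda u,\varphi)$.

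We may assume that $O$ is a ball. For $\xi>0$ put
$$v_\xi=(L+\xi^2)^{-1}u.$$
This depends continuously on $\xi$, and $\|v_\xi\|\le\xi^{-2}\|u\|$.

**Step 1: every $v_\xi$ vanishes in $O$.** Define $W(y)=0$ for $y<0$, and
$$W(y)=\int_0^\infty(1-\cos y\xi)\,\xi^{2s-1}v_\xi\,d\xi\qquad\text{for } y\ge0.$$
The integrand has norm at most $\min(y^2\xi^2,2)\,\xi^{2s-3}\|u\|$, which is integrable because $0<s<1$. By dominated convergence, $W\in C(\mathbb R;L^2(\mathbb R^n))$.

Fix $\varphi\in C_c^\infty(O)$. Since $(v_\xi,(L+\xi^2)\varphi)=(u,\varphi)=0$, we have
$$m(\xi):=\xi^{2s+1}(v_\xi,\varphi)=-\xi^{2s-1}(v_\xi,L\varphi).\tag{4}$$
The first expression gives $|m(\xi)|\le C\xi^{2s-1}$ and the second gives $|m(\xi)|\le C\xi^{2s-3}$. Hence $m\in L^1(0,\infty)$. By the second expression, (2) and the hypothesis,
$$\int_0^\infty m(\xi)\,d\xi=-c_s\,(u,L^s\varphi)=0.\tag{5}$$
For $y\ge0$, (4) and (5) give
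$$(W(y),\varphi)=\int_0^\infty\frac{1-\cos y\xi}{\xi^2}\,m(\xi)\,d\xi,\qquad (W(y),L\varphi)=\int_0^\infty\cos(y\xi)\,m(\xi)\,d\xi.\tag{6}$$

Since $m\in L^1$, the first integral in (6) can be differentiated twice under the integral sign, and the result is the second integral. At $y=0$ the first integral and its derivative vanish, and so does its second derivative, by (5). Thus $y\mapsto(W(y),\varphi)$ is $C^2$ on all of $\mathbb R$, and
$$\frac{d^2}{dy^2}(W(y),\varphi)=(W(y),L\varphi)\qquad\text{for all } y\in\mathbb R.$$

Products $\varphi(x)\psi(y)$ span a dense subspace of $C_c^\infty(O\times\mathbb R)$. Therefore $\partial_y^2W+\nabla_x\cdot(A\nabla_xW)=0$ in $O\times\mathbb R$ in the sense of distributions. Since $W=0$ for $y<0$, (UC) gives $W=0$ in $O\times\mathbb R$.

By (6), the cosine transform of the continuous integrable function $m$ now vanishes identically. Hence $m=0$. As $\varphi$ was arbitrary,
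$$v_\xi=0\ \text{ in } O\qquad\text{for every } \xi>0.\tag{7}$$

**Step 2: $u=0$.** Put $U(y)=e^{-y\sqrt L}u$ for $y>0$. Then $U''=LU$, so $U$ solves the equation in (UC) on $\mathbb R^n\times(0,\infty)$. For $\varphi\in C_c^\infty(O)$ and $y>0$, (3) and (7) give
$$\frac\pi2\int_0^y(U(t),\varphi)\,dt=\int_0^\infty(1-\cos y\xi)\,(v_\xi,\varphi)\,d\xi=0.$$
So $U=0$ in $O\times(0,\infty)$. By (UC), $U=0$ in $\mathbb R^n\times(0,\infty)$. Finally, $U(y)\to u$ in $L^2$ as $y\downarrow0$, so $u=0$. ∎

## 3. Proof of Theorem 1

Let $z\in V$ be the solution of
$$B_{q_1}(z,v)=\int_\Omega(q_1-q_2)\,v\,dx\qquad\text{for all } v\in V.\tag{8}$$
Since $C_c^\infty(\Omega)\subset V$, it suffices to show that $z=0$.

Let $g\in C_c^\infty(O_1)$, and let $u_j\in g+V$ be the solution for the potential $q_j$. The difference $u_1-u_2$ lies in $V$, so it vanishes in $O_2$. By hypothesis, $L^s(u_1-u_2)$ also vanishes in $O_2$. Theorem 2 gives $u_1=u_2$. Subtracting the two weak equations, we obtain
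$$(q_1-q_2)\,u_1=0\quad\text{a.e. in }\Omega.$$

Now take $v=u_1-g$ in (8). Since $g=0$ in $\Omega$ and $B_{q_1}(u_1,z)=0$,
$$0=\int_\Omega(q_1-q_2)\,u_1\,dx=B_{q_1}(z,u_1-g)=-B_{q_1}(z,g)=-(z,L^sg).$$
This holds for every $g\in C_c^\infty(O_1)$, so $L^sz=0$ in $O_1$. Also $z=0$ in $O_1$, because $z\in V$. Theorem 2 gives $z=0$. ∎

## 4. The direct problem

For completeness we prove the standard facts used in Section 1.1 to define $\Lambda_q$. They too require no heat kernel bounds.

**The form domain is $H^s(\mathbb R^n)$.** For $u\in L^2(\mathbb R^n)$ and $\xi>0$,
$$\min_{v\in H^1}\Big\{\int A\nabla v\cdot\nabla v\,dx+\xi^2\|u-v\|^2\Big\}=\xi^2\big(L(L+\xi^2)^{-1}u,u\big),$$
because the minimizer is $v=\xi^2(L+\xi^2)^{-1}u$. Multiply by $\xi^{2s-3}$ and integrate over $\xi>0$. By (2), the right side becomes $c_s\|L^{s/2}u\|^2$, read as $+\infty$ if $u\notin\operatorname{Dom}(L^{s/2})$. The left side is monotone in $A$. Comparing $A$ with $\kappa^{-1}I$ and $\kappa I$ gives
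$$\kappa^{-s}\|(-\Delta)^{s/2}u\|^2\le\|L^{s/2}u\|^2\le\kappa^{s}\|(-\Delta)^{s/2}u\|^2.$$
Hence $\operatorname{Dom}(L^{s/2})=H^s(\mathbb R^n)$, with equivalent norms.

In particular, $(L^{s/2}u,L^{s/2}v)$ is the unique bounded form on $H^s(\mathbb R^n)$ that equals $(L^su,v)$ on $C_c^\infty(\mathbb R^n)$. It is therefore the form used in [GLX], where it is written with a kernel. The eigenvalue condition of [GLX] implies (1), since elements of $V$ vanish in $\Omega_e$.

**Solvability.** By the norm equivalence, the form $B_1$ (with potential $q\equiv1$) is an inner product on $V$ equivalent to that of $H^s$. It thus defines an isomorphism $V\to V^*$. Since $\Omega$ is bounded, the embedding $V\to L^2$ is compact, so $B_q-B_1$ defines a compact operator $V\to V^*$. By (1) and the Fredholm alternative, $B_q$ defines an isomorphism $V\to V^*$.

The solution with exterior value $g$ is $g+w$, where $w\in V$ solves $B_q(w,v)=-B_q(g,v)$ for all $v\in V$.

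## 5. Two remarks on the coefficients

Neither remark is needed for the proofs above.

**Lipschitz coefficients suffice.** Theorem 2 for $u\in H^s(\mathbb R^n)$, and hence Theorem 1, remain true if $A$ is only locally Lipschitz. In that case $C_c^\infty(\mathbb R^n)\subset\operatorname{Dom}(L)$ still holds, and (UC) holds for weak solutions in $H^1_{\rm loc}$ [GL]. So only the two applications of (UC) need checking.

The function $U$ is smooth in $y>0$ with values in $H^1(\mathbb R^n)$, so Step 2 is unchanged. In Step 1 we have $W(y)=f_y(L)u$ for $y\ge0$, where
$$0\le f_y(\lambda)=\int_0^\infty\frac{1-\cos y\xi}{\lambda+\xi^2}\,\xi^{2s-1}\,d\xi\le\min\big(Cy^{2-2s},\,2c_s\lambda^{s-1}\big).$$
Since $s-\frac12\le\frac s2$ and $u\in\operatorname{Dom}(L^{s/2})$, the function $W$ is locally bounded in $y$ with values in $\operatorname{Dom}(L^{1/2})=H^1(\mathbb R^n)$. Its mollifications in $y$ are therefore $H^1_{\rm loc}$ weak solutions in $O\times\mathbb R$ that vanish for $y<-1$. They vanish in $O\times\mathbb R$, and hence so does $W$.

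**Some local unique continuation is necessary for Theorem 2.** For $n\ge3$, Filonov [F] constructed a Hölder continuous uniformly elliptic $A$ for which $L$ has a nonzero compactly supported eigenfunction $u$. Then $L^su$ is a multiple of $u$, and Theorem 2 fails. So any proof of Theorem 2 must at least exclude such eigenfunctions, which is itself a unique continuation statement for the local operator.
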